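\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Large Klein bottle surgeries and spanning surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all non-trivial knots $K\subset S^3$ and slopes $r>4g(K)-4$ for which $r$-surgery on $K$ contains a Klein bottle. The new case is $r=4g(K)$, where $K$ must be a pretzel knot $P(a,b,2k)$ with $a,b$ odd and positive, possibly with a knot tied in its third band. For $g(K)\geq 2$, we then decide which of these surgeries are gluings of the twisted $I$-bundle over the Klein bottle to an $S^3$ knot complement. They are the prism surgeries on $T(2,2g+1)$ in this range, $16$-surgery on $T(3,5)$, and $20$-surgery on $P(-2,3,7)$. DeYeso proved the second statement for genus two and slope $8$. Both statements fail at the slope $4g-4$ in every genus $g\geq 2$.
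\end{abstract}

\maketitle

\section{Introduction}

Write $S^3_r(K)$ for the manifold produced by Dehn surgery of slope $r\in\Q$ on a knot $K\subset S^3$. No Klein bottle embeds in $S^3$, so one that lies in $S^3_r(K)$ has been created by the surgery. We ask which knots and slopes do this, and we answer the question when the slope is large compared with the genus $g=g(K)$.

The possible slopes are quite restricted. They are integers for hyperbolic knots, by Gordon and Luecke \cite{GL95}, and multiples of four for all non-cabled knots, by Teragaito \cite{Ter01}, who also settled the genus one case. Ichihara and Teragaito \cite{IT03,IT05} proved that $|r|\leq 4g+4$ for non-trivial $K$, and found the knots attaining this bound. For hyperbolic knots they obtained the sharp bound $|r|\leq 4g$, and showed that in the case of equality $K$ spans a once-punctured Klein bottle of slope $r$. Ni and Zhang \cite{NZ18} used this surface to study certain prism surgeries.

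These results leave open which knots of genus $g\geq 2$ have a Klein bottle surgery of slope $4g$. DeYeso \cite{DeY20} took up the first case, $g=2$ and $r=8$, with bordered Heegaard Floer homology. Let $N$ be the orientable twisted $I$-bundle over the Klein bottle, so that a surgery containing a Klein bottle has the form $M\cup_h N$. Under the additional assumption that $M=S^3\setminus\nu J$ is a knot complement, he showed that $J$ is trivial and $K=T(2,5)$.

We remove the assumption on $M$ and allow every genus. Let $R\subset S^3$ be an embedded annulus, which may be knotted and twisted. Cutting a hole in $R$ splits a stretch of it into two narrow bands. For positive odd integers $a$ and $b$, put $a$ right-handed half twists in one band and $b$ in the other. The result is a once-punctured Klein bottle, whose boundary we call $K_R(a,b)$ (see Definition \ref{def:KR}). If $R$ is unknotted with $k$ full twists, this is the pretzel knot $P(a,b,2k)$. We call $R$ \emph{flat} if it is unknotted and untwisted. For every other $R$, the knot $K_R(a,b)$ turns out to have genus $(a+b)/2$.

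\begin{theorem}\label{thm:main}
Let $K\subset S^3$ be a knot of genus $g\geq 1$, and let $r>4g-4$ be rational. Then $S^3_r(K)$ contains a Klein bottle if and only if one of the following holds.
\begin{enumerate}
\item $r=4g$ and $K=K_R(a,b)$, where $R$ is not flat and $a+b=2g$.
\item $r=4g+4$ and $K=T(2,a)\#T(2,b)$, where $a,b\geq 3$ are odd.
\item $r=4g+2+\frac{2}{v}$ for an odd integer $v$, and $K=T(2,2g+1)$.
\end{enumerate}
\end{theorem}

The surgeries in (2) and (3) are known from \cite{IT03,IT05,Mos71}, and the Klein bottles spanned by pretzel knots are classical. What is new is that the list is complete at $r=4g$. In particular, we obtain the case of equality in the hyperbolic bound of Ichihara and Teragaito.

\begin{corollary}\label{cor:hyp}
A hyperbolic knot $K$ has a Klein bottle in $S^3_{4g(K)}(K)$ if and only if $K=P(a,b,2k)$ with $a,b$ odd and positive and $k\neq 0$.
\end{corollary}

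For $g=2$ and $r=8$, the knots in Theorem \ref{thm:main} are the $K_R(1,3)$ with $R$ not flat. They include $T(2,5)=P(1,3,-2)$, the knot $6_2=P(1,3,2)$, and infinitely many satellites. Our second theorem solves DeYeso's gluing problem throughout the same range of slopes. In its statement we disregard the orientation of $S^3\setminus\nu J$.

\begin{theorem}\label{thm:gluing}
Let $K\subset S^3$ be a knot of genus $g\geq 2$, let $r>4g-4$ be rational, and let $J\subset S^3$ be a knot. Then $S^3_r(K)\cong(S^3\setminus\nu J)\cup_h N$ for some gluing $h$ if and only if one of the following holds.
\begin{enumerate}
\item $J$ is the unknot, $K=T(2,2g+1)$, and $r=4g+2+\frac2v$ with $v$ odd.
\item $J$ is the unknot, $K=T(3,5)$, and $r=16$.
\item $J$ is a trefoil, $K=P(-2,3,7)$, and $r=20$.
\end{enumerate}
\end{theorem}

The last two knots have genus four and five, so setting $g=2$ and $r=8$ recovers \cite[Theorem 1.1]{DeY20}. Our proof does not use that theorem.

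As in \cite{IT03}, we intersect a once-punctured Klein bottle with a minimal genus Seifert surface, and sort the arcs of intersection into two parallel families. We then untwist the Klein bottle along these arcs. It becomes a pair of pants, which the rest of the Seifert surface completes to a closed surface of genus $g+1-r/4$ in $S^3$. Building a closed surface from two spanning surfaces is the idea behind the characterizations of alternating knots by Greene \cite{Gre17} and Howie \cite{How17}, and Kim \cite{Kim16} used it to produce alternating diagrams on tori. In our setting the diagram can be identified exactly. Theorem \ref{thm:gluing} then rests on the observation that $M$ has a lens space filling $L(r/4,1)$ for each of the knots $K_R(a,b)$.

\section*{Organization}

We treat positive slopes only, since negative slopes are handled by mirroring. Three-manifolds are compact and orientable, and $E_K=S^3\setminus\nu K$ denotes a knot exterior. The slope of a spanning surface is the framing it induces on its boundary. Right-handed half twists count as positive, so an unknotted M\"obius band with $a>0$ half twists has boundary $T(2,a)$ and slope $2a$. With this convention $P(1,b,-2)=T(2,b+2)$, $P(3,3,-2)=T(3,4)$ and $P(3,5,-2)=T(3,5)$. We orient $L(n,1)$ as $n$-surgery on the unknot.

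Section \ref{sec:background} collects the results we quote. Section \ref{sec:surfaces} carries out the untwisting and proves Theorem \ref{thm:main} and Corollary \ref{cor:hyp}. Section \ref{sec:gluings} studies the complement of the Klein bottle and proves Theorem \ref{thm:gluing}. Section \ref{sec:sharp} shows that the hypotheses on the slope and genus are needed.

\section{Background Material}\label{sec:background}

We freely use the JSJ decomposition and standard facts on incompressible surfaces in Seifert fibered spaces, for which see \cite{Jac80,JS79}.

\subsection{The twisted $I$-bundle and its gluings}

The manifold $N$ has two Seifert fibrations, with bases a M\"obius band and $D^2(2,2)$. As in \cite{BGW13,DeY20}, their fiber slopes are denoted $\phi_0$ and $\phi_1$. A two-sided non-separating curve on the core Klein bottle is isotopic to a fiber of the first fibration. Every incompressible torus in $N$ is boundary parallel.

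We have $N(\phi_0)=S^1\times S^2$ and $N(\phi_1)=\R P^3\#\R P^3$. Every other filling is spherical, and its fundamental group, being a quotient of $\pi_1(N)$, has an abelian subgroup of index at most two. If $H_1(M\cup_hN)$ is finite, then its order is divisible by four. When $M=E_J$ this order is $4\Delta(\lambda,h(\phi_0))$, where $\lambda$ is the Seifert longitude \cite[Sections 3.1 and 5]{DeY20}. We abbreviate the filling $M(h(\phi_0))$ to $M(\phi_0)$.

\begin{lemma}\label{lem:N}
Let $X=M\cup_hN$ be irreducible. If $\partial N$ compresses in $X$, then $M$ is a solid torus and $X$ is spherical. Otherwise $N$ can be isotoped into a JSJ piece of $X$.
\end{lemma}

\begin{proof}
If $\partial N$ compresses, it does so in $M$. Then $M=(S^1\times D^2)\#Y$, and $X$ is the connected sum of $Y$ and a filling of $N$. No filling of $N$ is $S^3$, so $Y=S^3$, and the irreducible fillings of $N$ are spherical. If $\partial N$ is incompressible, isotope it off the JSJ tori. Any JSJ torus inside $N$ is parallel to $\partial N$, so we may shrink $N$ to miss it.
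\end{proof}

We also need Heil's description of fillings along a fiber.

\begin{lemma}[\cite{Hei74}]\label{lem:heil}
Let $\Omega$ be Seifert fibered over a sphere with $m\geq0$ crosscaps, $l\geq 1$ boundary circles, and cone points of orders $p_1,\dots,p_j$. Filling one boundary torus along the fiber gives the connected sum of lens spaces of orders $p_1,\dots,p_j$, of $m$ copies of $S^1\times S^2$, and of $l-1$ solid tori whose meridians are fibers of $\Omega$.
\end{lemma}

\subsection{Once-punctured Klein bottles}

The next theorem reduces our problem, for most knots, to one about spanning surfaces.

\begin{theorem}[{\cite{Ter01}, \cite[Theorem 1.1]{IT03}}]\label{thm:IT}
Let $K$ be a non-trivial knot that is neither a torus knot nor a cable knot, and suppose that $S^3_r(K)$ contains a Klein bottle. Then $r$ is an integer divisible by four. If $K$ does not span a once-punctured Klein bottle of slope $r$, then $|r|\leq 4g(K)-4$.
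\end{theorem}

\subsection{L-spaces and correction terms}\label{sub:floer}

Spherical manifolds and their connected sums are L-spaces \cite{OS05}. A knot with a positive L-space surgery is called an L-space knot. Such a knot is fibered \cite{Ghi08,Ni07}, and its Alexander polynomial has all coefficients in $\{0,\pm1\}$ \cite{OS05}. The L-space slopes of a non-trivial L-space knot $J$ form the interval $[2g(J)-1,\infty]$ \cite{OS11}.

The L-space gluing theorem of Hanselman, Rasmussen, and Watson \cite{HRW24} concerns two irreducible rational homology solid tori with incompressible boundary. Their union is an L-space exactly when every slope is interior to the set of L-space slopes of at least one side. All slopes on $\partial N$ other than $\phi_0$ are L-space slopes, which gives the following special case.

\begin{lemma}\label{lem:HRW}
If $J=T(2,3)$ and $h(\phi_0)$ is a slope in $(1,\infty)$, then $E_J\cup_hN$ is an L-space.
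\end{lemma}

For $n>0$, label the $\text{spin}^c$ structures of $S^3_n(J)$ by $\Z/n\Z$ in the usual way, so that conjugation is $[i]\mapsto[-i]$. By \cite{NW15},
\begin{equation}\label{eq:d}
d(S^3_n(J),[i])=\ell_i-2V_{\min\{i,n-i\}},\qquad
\ell_i=d(L(n,1),[i])=\frac{n-1}{4}-\frac{i(n-i)}{n}
\end{equation}
for $0\leq i<n$. The $V_i=V_i(J)$ are non-negative integers with $V_i-V_{i+1}\in\{0,1\}$ \cite{Ras03}. For an L-space knot, $V_i=0$ exactly when $i\geq g(J)$.

The next lemma is known (see \cite{KMOS07,Tan09,Gre13}). We include a short proof that covers both orientations and all rational slopes.

\begin{lemma}\label{lem:Ln1}
Suppose that a surgery on a non-trivial knot $J$ gives $\pm L(n,1)$ with $n\geq 2$. Then $n=5$ and, up to mirroring, this is $5$-surgery on $T(2,3)$.
\end{lemma}

\begin{proof}
After mirroring, the slope is $n/v$ with $v\geq 1$. If $v>1$, then $J$ is a torus knot by the cyclic surgery theorem \cite{CGLS87}. By \cite{Mos71} we then have $J=T(p,q)$ with $p>q\geq 2$, $n=vpq\pm1$, and $vq^2\equiv\pm1\pmod n$. Since $1<vq^2<n$, we get $vq^2=n-1$. This gives $vq(p-q)=2$, contradicting $v>1$. So $v=1$, and $J$ is an L-space knot with $2g(J)-1\leq n$.

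If $S^3_n(J)\cong L(n,1)$ as oriented manifolds, summing \eqref{eq:d} over $i$ gives $V_0=0$, so $J$ is trivial. Hence $S^3_n(J)\cong -L(n,1)$, and $n\neq2$ because $L(2,1)\cong-L(2,1)$. The homeomorphism preserves the set of self-conjugate $\text{spin}^c$ structures. If $n$ is even, then $V_{n/2}=0$ and $d(S^3_n(J),[n/2])=-\frac14\neq-\ell_0$. So for either parity of $n$, the structure $[0]$ is sent to $[0]$.

Say $[1]$ is sent to $[j]$, with $0<j<n$. Computing $d([1])-d([0])$ on both sides gives
\[
-\frac{n-1}{n}+2(V_0-V_1)=\frac{j(n-j)}{n}.
\]
Thus $V_0-V_1=1$ and $(j-1)(n-j-1)=2$, so $n=5$. Now $\ell_0-2V_0=-\ell_0$ gives $V_0=1$ and $V_1=0$. Hence $J$ is a fibered L-space knot of genus one, which is $T(2,3)$.
\end{proof}

\section{Spanning surfaces and untwisting}\label{sec:surfaces}

After describing the knots $K_R(a,b)$, we prove Theorem \ref{thm:main} in three steps:
\begin{itemize}
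\item A once-punctured Klein bottle of positive slope meets a suitable Seifert surface in two odd families of parallel arcs.
\item If its slope is at least $4g$, untwisting along the arcs shows that $K=K_R(a,b)$.
\item Torus knots and cables contribute only the further slopes on $T(2,2g+1)$.
\end{itemize}

\subsection{The knots $K_R(a,b)$}

To \emph{insert a half twist} along a properly embedded arc in a surface in $S^3$ is to replace a band neighborhood of the arc by a half-twisted band with the same ends. This takes place in a small ball around the arc, and half twists of opposite handedness cancel.

\begin{definition}\label{def:KR}
Let $R\subset S^3$ be an annulus with boundary circles labeled $\alpha$ and $\beta$. Remove the interior of a disk $D\subset\operatorname{int}R$ to get a pair of pants $Q$, and set $\gamma=\partial D$. Choose disjoint arcs $e_\alpha,e_\beta\subset Q$ joining $\gamma$ to $\alpha$ and to $\beta$. For positive odd $a$ and $b$, let $B_R(a,b)$ be obtained from $Q$ by inserting $a$ right-handed half twists along $e_\alpha$ and $b$ along $e_\beta$. Set $K_R(a,b)=\partial B_R(a,b)$.
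\end{definition}

Any two choices of $D\cup e_\alpha\cup e_\beta$ are isotopic in $R$, since spanning arcs of an annulus are unique up to isotopy. Abstractly $B_R(a,b)$ is a boundary sum of two M\"obius bands, that is, a once-punctured Klein bottle.

\begin{lemma}\label{lem:KR}
Let $K=K_R(a,b)$ and $n=(a+b)/2$. Let $C$ be the core of $R$, and let $k$ be the framing that $R$ induces on $C$.
\begin{enumerate}
\item $g(K)\leq n$, and $B_R(a,b)$ has slope $4n$. If $R$ is flat, then $K=T(2,a)\#T(2,b)$.
\item In the symmetrized Alexander polynomial of $K$, the coefficient of $t^n$ is $-k$, and that of $t^{n-m}$ is $(-1)^{m-1}(m+2k)$ for $1\leq m\leq\min\{a,b\}$.
\item If $C$ is knotted, then $K$ is a satellite knot and is not fibered.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The construction gives a diagram of $K$ with $2n$ crossings on a slight enlargement of $R$. When $R$ is flat, this is the usual diagram of $T(2,a)\#T(2,b)$, and $B_R(a,b)$ is a boundary sum of M\"obius bands of slopes $2a$ and $2b$. The general case differs from this by an orientation-preserving re-embedding of a solid torus neighborhood $V$ of $R$.

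The two strands in each twist region run in the same direction. So the Seifert circles are $\alpha\cup\beta$ and $\gamma$, oriented as $\partial R$ and $\partial D$. Join $R$ to a copy of $D$ lifted off $R$ by a half-twisted band at each crossing. This gives a Seifert surface of genus $n$ inside $V$. Hence $K$ has winding number zero in $V$, and re-embedding $V$ does not change the slope.

(2) Since the winding number is zero, $K$ has the Alexander polynomial of $P(a,b,2k)$. The oriented resolution of a crossing in the third twist region is the positive torus link $T(2,2n)$. The skein relation therefore gives
\[
\Delta_K=\Delta_{T(2,a)}\Delta_{T(2,b)}-k\left(t^n-2t^{n-1}+2t^{n-2}-\dots-2t^{1-n}+t^{-n}\right).
\]
The first term has top degree $n-1$, and its coefficient of $t^{n-m}$ is $(-1)^{m-1}m$ for $1\leq m\leq\min\{a,b\}$.

(3) By (2), twisting $V$ changes the knot type, so $K$ does not lie in a ball in $V$. If $C$ is knotted, $\partial V$ is thus an essential torus in $E_K$. As the winding number is zero, $\pi_1(\partial V)\cong\Z^2$ lies in the commutator subgroup of $\pi_1(E_K)$. That subgroup would be free if $K$ were fibered.
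\end{proof}

\subsection{Arcs of intersection}\label{sub:arcs}

Let $K$ be any knot of genus $g$, and let $B\subset E_K$ be a spanning once-punctured Klein bottle of integral slope $r>0$. Choose a genus $g$ Seifert surface $F\subset E_K$ transverse to $B$ with $|\partial F\cap\partial B|=r$. Among these, choose $F$ so that $F\cap B$ has as few circles as possible. There are $r/2$ arcs in $F\cap B$.

Let $H\subset E_K$ be a thin $I$-bundle neighborhood of $B$ such that $F\cap H$ is a union of fibers. We may choose coordinates $(s,t)\in(\R/r\Z)\times(\R/4\Z)$ on $\partial E_K$ with the following properties.
\begin{itemize}
\item The circles on which $s$ is constant are meridians, and $\partial B=\{t=0\}$.
\item $H\cap\partial E_K=\{-1\leq t\leq1\}$, with fibers $\{s\}\times[-1,1]$.
\item $\partial F$ consists of the fibers $\{i\}\times[-1,1]$ and the straight segments from $(i,1)$ to $(i+1,3)$, for $i\in\Z/r\Z$.
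\end{itemize}
Orient $F$ so that $t$ increases along $\partial F$.

Let $e$ be an arc of $F\cap B$, with endpoints at $s=i$ and $s=i'$. The part of $H$ over a band neighborhood of $e$ is a box
\[
Z_e=\left\{(x,y,z)\in[-1,1]\times[-\tfrac13,\tfrac13]\times[-1,1]\right\},
\]
in which $B=\{z=0\}$ and $F=\{y=0\}$. The faces $x=\pm1$ lie in $\partial E_K$, and we take $(s,t)=(i+y,z)$ on the face $x=1$. The boundary of the oriented rectangle $F\cap Z_e$ runs in opposite directions along opposite sides, so $t=-z$ on the face $x=-1$. The coordinates $(s,t)$ orient $\partial E_K$ consistently, and this forces
\begin{equation}\label{eq:parity}
(s,t)=(i'+y,-z)\quad\text{on the face }x=-1.
\end{equation}
For the same reason, the coordinates on all the boxes induce the same orientation of $S^3$.

By \eqref{eq:parity}, $\partial B$ runs in the same direction along both edges of the band $B\cap Z_e$. Let $\widehat B$ be the Klein bottle obtained by abstractly capping off $B$. Then $e$ closes up through the cap to a one-sided curve $\hat e\subset\widehat B$. This is the usual parity rule.

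\begin{lemma}\label{lem:arcs}
The intersection $F\cap B$ has no circles. The surface $B$ is a disk with two bands, each attached non-orientably, whose feet are not interleaved. The arcs of $F\cap B$ are $a$ parallel cocores of one band and $b$ of the other, where $a$ and $b$ are odd and $r=2(a+b)$.
\end{lemma}

\begin{proof}
Homology has $\Z/2\Z$ coefficients in this proof. The group $H_1(\widehat B)$ has a basis $\xi_1,\xi_2$ with $\xi_l\cdot\xi_m=\delta_{lm}$, and these are its only classes of odd self-intersection. So each $\hat e$ represents $\xi_1$ or $\xi_2$. Let $a$ and $b$ count the arcs of the two kinds.

A circle of $F\cap B$ is two-sided in $B$, because $F$ is two-sided. Its class is therefore $0$ or $\xi_1+\xi_2$. It misses the curves $\hat e$, of which there is at least one, so its class is $0$.

Both $F$ and $B$ meet a meridian once, so they are homologous in $(E_K,\partial E_K)$. If $c\subset B$ is a one-sided simple closed curve, it follows that
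\[
c\cdot(F\cap B)=c\cdot F=c\cdot B=1,
\]
where the first product is taken in $B$ and the others in $E_K$. Taking $c$ in the classes $\xi_1$ and $\xi_2$ shows that $a$ and $b$ are odd.

Pick arcs $e_1$ and $e_2$ of the two kinds. Their classes are independent, so cutting $B$ along them leaves a connected surface of Euler characteristic one, which is a disk $O$. Thus $B$ is $O$ with two bands, whose cocores are $e_1$ and $e_2$. The closed cores of the bands form the basis dual to $\xi_1,\xi_2$, which is again $\xi_1,\xi_2$. So they are one-sided and meet evenly. This says that the bands are attached non-orientably and that their feet are not interleaved.

Any other arc of the first kind lies in $O$, and separates the feet of the first band but not those of the second. It therefore cuts off a single foot, and is parallel to $e_1$. The same holds for arcs of the second kind.

Finally, any circle of $F\cap B$ lies in $O$. An innermost one bounds a disk in $B$ whose interior misses $F$. It also bounds a disk in $F$, since $F$ is incompressible. Replacing the second disk by a push-off of the first reduces the number of circles, contrary to the choice of $F$.
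\end{proof}

\subsection{Untwisting}

From now on we regard $B$ as a surface in $S^3$, whose boundary is isotopic to $K$.

\begin{proposition}\label{prop:untwist}
Let $a,b$ be as in Lemma \ref{lem:arcs}, and set $n=(a+b)/2=r/4$. There are a closed connected surface $\Sigma\subset S^3$ of genus $g+1-n$ and a pair of pants $Q\subset\Sigma$, with $\partial Q=\alpha\cup\beta\cup\gamma$, such that:
\begin{enumerate}
\item $B$ is obtained from $Q$ by inserting $a$ half twists along an arc from $\gamma$ to $\alpha$ and $b$ half twists along a disjoint arc from $\gamma$ to $\beta$, all of one handedness;
\item $\gamma$ separates $\Sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
The closure of $F\setminus H$ is $F$ cut along $2n$ arcs, and it is properly embedded in the exterior of $H\cup\nu K$. The solid torus $\nu K$ meets $H$ in a longitudinal annulus. Pushing across its meridian disks gives an isotopy of $S^3$ that carries $H\cup\nu K$ onto $H$, fixes the horizontal boundary of $H$, and sends $(s,t)$ to $(s,2-t)$ for $1\leq t\leq3$. Apply it to the cut-open surface, leaving $B$ where it is. We obtain an oriented surface $G$, properly embedded in the exterior of $H$, with no closed components and with
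\[
\chi(G)=1-2g+2n.
\]

The boundary of $G$ consists of the edges $\{y=0,\ z=\pm1\}$ of the boxes, together with the segments from $(i,1)$ to $(i+1,-1)$ in the vertical boundary of $H$. Isotope each segment, fixing its ends, to the polygonal path through $(i+\frac13,0)$ and $(i+\frac23,0)$. Then $\partial G$ coincides with $\partial B$ outside the boxes. By \eqref{eq:parity}, it meets each box $Z_e$ in the two oriented polygonal arcs
\begin{gather*}
(1,-\tfrac13,0)\to(1,0,-1)\to(-1,0,-1)\to(-1,\tfrac13,0),\\
(-1,-\tfrac13,0)\to(-1,0,1)\to(1,0,1)\to(1,\tfrac13,0).
\end{gather*}
Each arc makes a half turn about the $y$-axis, and rotation by $\pi$ about that axis exchanges them. So they are the edges of a half-twisted band in $Z_e$ with the same ends as the flat band $B\cap Z_e$. Its handedness does not depend on $e$, because the boxes are coherently oriented.

Replace each flat band by this half-twisted band. The result is a surface $Q$, properly embedded in $H$, with $\partial Q=\partial G$. Each of the two bands of Lemma \ref{lem:arcs} has received an odd number of half twists. So $Q$ is a disk with two orientably attached bands whose feet are not interleaved, which is a pair of pants. One boundary circle $\gamma$ runs along both bands, and the other edges of the two bands lie in $\alpha$ and $\beta$. Undoing the twists proves (1).

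The union $\Sigma=Q\cup G$ is a closed connected surface embedded in $S^3$, so it is orientable. Its Euler characteristic is $-1+\chi(G)=2n-2g$, so its genus is $g+1-n$.

For (2), orient $\Sigma$, and give each component of $G$ a sign recording whether its orientation from $F$ agrees with that of $\Sigma$. The two arcs displayed above both run in the direction of increasing $y$. The boundary orientation of $Q$, on the other hand, runs in opposite directions along the two edges of a band. Hence the components of $G$ attached along $\alpha$ and along $\beta$ have the sign opposite to that of the component attached along $\gamma$. The latter component thus has $\gamma$ as its whole boundary, and $\gamma$ separates.
\end{proof}

\begin{corollary}\label{cor:normal}
Suppose that a knot $K$ of genus $g$ spans a once-punctured Klein bottle $B$ of slope $4n>0$, with $n\geq g$. Then $n\in\{g,g+1\}$, and $B=B_R(a,b)$ for some $R$ and some $a+b=2n$. If $n=g+1$, then $R$ may be taken flat.
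\end{corollary}

\begin{proof}
The surface $\Sigma$ has genus $g+1-n\leq1$, so the separating curve $\gamma$ bounds a disk $D\subset\Sigma$. If $D$ does not contain $Q$, let $R=Q\cup D$. If $D$ contains $Q$, complete $D$ to a $2$-sphere in $S^3$, and let $R$ be the union of $Q$ and the complementary disk. In both cases $R$ is an annulus with boundary $\alpha\cup\beta$. It lies on a sphere, and so is flat, when $n=g+1$.

If the twists in Proposition \ref{prop:untwist} were left-handed, then $B$ would be the mirror image of a surface from Definition \ref{def:KR}, and would have slope $-4n$ by Lemma \ref{lem:KR}. So they are right-handed, and $B=B_R(a,b)$.
\end{proof}

\begin{corollary}\label{cor:genus}
If $R$ is not flat, then $K_R(a,b)$ has genus $n=(a+b)/2$.
\end{corollary}

\begin{proof}
The genus is at most $n$. If it is smaller, Corollary \ref{cor:normal} shows that the knot is $T(2,a')\#T(2,b')$ for some $a'+b'=2n$, which is fibered of genus $n-1$. Parts (2) and (3) of Lemma \ref{lem:KR} then show that $k=0$ and that $C$ is unknotted, so $R$ is flat.
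\end{proof}

\subsection{Torus knots and cables}

\begin{lemma}\label{lem:cable}
Let $K$ be a non-trivial torus knot or cable knot of genus $g$, and suppose that $X=S^3_r(K)$ contains a Klein bottle with $r>4g-4$. Then either $K=T(2,2g+1)$ and $r=4g+2+\frac2v$ with $v$ odd, or $(K,r)$ is $(T(3,4),12)$ or $(T(3,5),16)$.
\end{lemma}

\begin{proof}
Let $K$ be the $(p,q)$-cable of a possibly trivial knot $K'$, with winding number $q\geq2$. Then $2g=2qg(K')+(|p|-1)(q-1)$. Write $r=u/v$ in lowest terms with $u,v>0$, and set $\delta=|u-vpq|$. Recall that $4$ divides $u=|H_1(X)|$.

Suppose that $K'$ is non-trivial. Then
\[
r>4g-4\geq |p|q+2+(|p|+2)(q-2),
\]
so $\delta\geq3$. By \cite[Section 7]{Gor83}, $X=E_{K'}\cup\Omega$, where $\Omega$ is Seifert fibered over $D^2(q,\delta)$ with fiber slope $p/q$ on $\partial E_{K'}$. This is the only fibration of $\Omega$. If the outer JSJ piece of $E_{K'}$ is Seifert fibered, its fiber slope is integral or meridional. So $X$ is irreducible and $\partial\Omega$ is a JSJ torus. Since $E_{K'}$ contains no Klein bottle, Lemma \ref{lem:N} puts $N$ inside $\Omega$, with incompressible boundary. Incompressible tori in $\Omega$ are boundary parallel, so $\Omega\cong N$. This is impossible, because $\pi_1(\Omega)$ maps onto the non-solvable group $\Z/q\Z*\Z/\delta\Z$.

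Hence $K=T(p,q)$, and we may assume $|p|>q\geq2$. We use Moser's description of its surgeries \cite{Mos71}.

If $\delta\geq2$, then $X$ is Seifert fibered over $S^2(|p|,q,\delta)$ with finite homology, so it is irreducible and contains no incompressible torus. By Lemma \ref{lem:N} it is a spherical filling of $N$. The $(|p|,q,\delta)$ triangle group is then finite with an abelian subgroup of index at most two, so it is dihedral. This forces $q=\delta=2$. Thus $r=2p\pm\frac2v$ with $v$ odd, and $r>0$ gives $p=2g+1$.

If $\delta=0$, then $r=pq>0$, and $r>4g-4$ becomes $(p-2)(q-2)<6$. Together with $4\mid pq$, this leaves only $(p,q)=(4,3)$.

If $\delta=1$, then $p>0$ and $r\leq pq+1$, so $(p-2)(q-2)<7$. Since $u$ is even, $p$ and $q$ are odd. So $q=3$ and $p\in\{5,7\}$, and $X=\pm L(u,9v)$ with $u=3pv\pm1$. By Bredon and Wood \cite{BW69}, this lens space contains a Klein bottle only if $9v\equiv u/2\pm1\pmod u$. As $0<9v<u$, we get $18v=u\pm2$, and so $3v=|18-3p|v\leq3$. Thus $v=1$, and $(p,r)$ is $(5,16)$ or $(7,20)$. The second pair has $r=4g-4$ and is excluded.
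\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In cases (1) and (2), the surface $B_R(a,b)$ has slope $r$ by Lemma \ref{lem:KR}, where $R$ is flat in case (2). It caps off to a Klein bottle in $S^3_r(K)$. In case (3) the surgery is Seifert fibered over $S^2(2,2,2g+1)$, and there is a vertical Klein bottle over an arc joining the cone points of order two.

Conversely, suppose that $S^3_r(K)$ contains a Klein bottle. If $K$ is a torus knot or a cable, apply Lemma \ref{lem:cable}. The knots $T(3,4)=P(3,3,-2)$ and $T(3,5)=P(3,5,-2)$, with slopes $12$ and $16$, belong to case (1).

For any other $K$, Theorem \ref{thm:IT} gives $r=4n$ with $n\geq g$, and a spanning once-punctured Klein bottle of this slope. By Corollary \ref{cor:normal}, $K=K_R(a,b)$ with $a+b=2n$. If $R$ is not flat, then $g=n$ by Corollary \ref{cor:genus}, and we are in case (1). If $R$ is flat, then $K=T(2,a)\#T(2,b)$ and $g=n-1$. Here $a,b\geq3$ since $K$ is neither trivial nor a torus knot, and we are in case (2).
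\end{proof}

Corollary \ref{cor:hyp} follows from Theorem \ref{thm:main} and Corollary \ref{cor:genus}, since a knotted annulus yields a satellite knot by Lemma \ref{lem:KR}.

\section{Gluings and lens space fillings}\label{sec:gluings}

For $K=K_R(a,b)$ and $n=(a+b)/2$, the surface $B=B_R(a,b)$ caps off to a Klein bottle $\widehat B\subset S^3_{4n}(K)$. We write
\[
S^3_{4n}(K)=M_B\cup N_B,
\]
where $N_B\cong N$ is a regular neighborhood of $\widehat B$. We first find a lens space filling of $M_B$, and then compare this decomposition with an arbitrary one of the form $E_J\cup_hN$.

\subsection{Filling along $\phi_0$}

\begin{lemma}\label{lem:lens}
$M_B(\phi_0)\cong L(n,1)$.
\end{lemma}

\begin{proof}
In Definition \ref{def:KR}, push $\gamma$ into $Q$ to get a curve $c$ running along the center lines of the two bands that are to be twisted. It bounds a disk in $R$, and twisting does not move it. So $c\subset B$ is an unknot whose neighborhood in $B$ is an annulus with $2n$ half twists. That is, $B$ gives $c$ the framing $n$. The curve $c$ is non-separating in $B$, because it crosses $e_\alpha$ once.

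Let $Y$ be the result of surgery on both $K$ and $c$, with the framings given by $B$. Surgery on $c$ alone gives $L(n,1)$. There the pair of pants $B\setminus\nu c$ and two meridian disks of the new solid torus form a disk bounded by $K$, which induces the surgery framing. Hence $Y\cong L(n,1)\#(S^1\times S^2)$.

Now do the surgery on $K$ first. Then $c$ is a fiber of the fibration of $N_B$ over the M\"obius band. Its framing is the fiber slope, because $\widehat B$ is vertical. By Lemma \ref{lem:heil}, surgery on $c$ turns $N_B$ into the connected sum of $S^1\times S^2$ and a solid torus with meridian $\phi_0$. Hence $Y\cong M_B(\phi_0)\#(S^1\times S^2)$. Uniqueness of prime decompositions finishes the proof.
\end{proof}

\subsection{Gluings to non-trivial knot complements}

\begin{lemma}\label{lem:unique}
Let $X=S^3_{4n}(K_R(a,b))$ with $n\geq2$. Suppose that $X=E_J\cup_hN$ with $J$ non-trivial. Then some homeomorphism of $X$ takes $N_B$ to $N$.
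\end{lemma}

\begin{proof}
The manifold $X$ is irreducible and contains the incompressible torus $\partial N$. By Lemma \ref{lem:N}, $\partial N_B$ is incompressible and we may assume that $N_B$ lies in a JSJ piece. This is the piece containing $N$, because the others embed in $S^3$. If that piece is $N$ itself, then $\partial N_B$ is parallel to $\partial N$, and we are done.

Otherwise the piece is a Seifert fibered space $\Omega=\Omega_0\cup N$, where $\Omega_0$ is the outer JSJ piece of $E_J$ and the fibrations match along $\partial N$. By \cite[Lemma VI.3.4]{JS79}, $\Omega_0$ is a torus knot exterior, a cable space, or a composing space. Its base is planar, has negative orbifold Euler characteristic, and has at most one cone point of order two. The base of $\Omega$ has the same orbifold Euler characteristic, so $\Omega$ has no horizontal torus. We may therefore make $\partial N_B$ vertical, so that $N_B$ is a union of fibers.

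Suppose first that the fiber slope on $\partial N$ is $\phi_0$. Then $\Omega$ has at most one exceptional fiber of order two, so $N_B$ also fibers over a M\"obius band. Thus $M_B(\phi_0)$ is the filling of $M_B$ along the fiber. If $\Omega_0$ were a composing space, the fiber would be a meridian of $J$, giving $|H_1(X)|=4<4n$. So the base of $\Omega$ is a projective plane with two cone points or a M\"obius band with one. Accordingly, $\Omega\setminus N_B$ fibers over a disk with two cone points or over an annulus with one. By Lemma \ref{lem:heil}, $M_B(\phi_0)$ is the connected sum of a non-trivial lens space and a second manifold. This second summand is either another non-trivial lens space, or a non-meridional surgery on the non-trivial knot of which $J$ is a cable. It is not $S^3$ by \cite{GL89}. So $M_B(\phi_0)$ is not prime, contradicting Lemma \ref{lem:lens}.

The fiber slope is therefore $\phi_1$. The base of $\Omega$ is now planar, and each of $N$ and $N_B$ lies over a disk containing exactly two cone points, both of order two. The core Klein bottles of $N$ and $N_B$ are one-sided, so both represent the non-zero element of $H_2(X;\Z/2\Z)\cong\Z/2\Z$. An exceptional fiber of $N$ has odd intersection number with the core of $N$. It must then meet $N_B$, and so lie in $N_B$.

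Thus the two disks contain the same cone points. There is an orientation-preserving homeomorphism of the planar base that takes one disk to the other and is the identity near the boundary and near all the cone points. Away from the exceptional fibers $\Omega$ is a product, so this lifts to a homeomorphism of $\Omega$ that is the identity on $\partial\Omega$. Extend it to $X$ by the identity.
\end{proof}

\begin{corollary}\label{cor:trefoil}
Under the hypotheses of Lemma \ref{lem:unique}, $n=5$, $J$ is a trefoil, and $X$ is an L-space.
\end{corollary}

\begin{proof}
Any homeomorphism from $N_B$ to $N$ preserves $\phi_0$, since this is the rational longitude. So $E_J(\phi_0)\cong\pm L(n,1)$ by Lemmas \ref{lem:lens} and \ref{lem:unique}. By Lemma \ref{lem:Ln1}, $n=5$ and, after possibly reversing the orientation of $X$, we have $J=T(2,3)$ and $h(\phi_0)=5$. Now apply Lemma \ref{lem:HRW}.
\end{proof}

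\subsection{The L-space knots in the family}

For unknotted $R$, the first assertion below is contained in Lidman and Moore's classification of pretzel L-space knots \cite{LM16}.

\begin{lemma}\label{lem:pretzel}
Suppose that $K=K_R(a,b)$, with $a\leq b$, is an L-space knot that is not of the form $T(2,m)$. Then $R$ is unknotted with framing $-1$ and $a=3$, so that $K=P(3,2n-3,-2)$ with $n\geq3$. For this choice of $R$ and $a$, and any $n\geq3$,
\[
\pi_1(M_B)\cong\langle w,y\mid w^3y^{n-3}\rangle.
\]
\end{lemma}

\begin{proof}
Since $K$ is fibered, $R$ is unknotted by Lemma \ref{lem:KR}(3). Lemma \ref{lem:KR}(2), with $m=1$ and $m=a$, gives $|1+2k|\leq1$ and $|a+2k|\leq1$. So $(k,a)$ is $(0,1)$, $(-1,1)$ or $(-1,3)$. The first two give $T(2,b)$ and $T(2,b+2)$.

To compute the group, let $a=2i+1$ and $b=2j+1$. Draw $B$ in the usual way, as two disks joined by three vertical bands with $a$, $b$ and $2k$ half twists. Its $I$-bundle neighborhood $H$ is a thickened planar theta graph with $K\subset\partial H$. The manifold $M_B$ is obtained from the exterior $W$ of $H$ by attaching a $2$-handle along $K$.

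The handlebody $W$ consists of two balls, one on each side of the plane, joined by three $1$-handles. Let $\rho_0$ be the path through the outer region, $\rho_1$ the path between the first and second bands, and $\rho_2$ the path between the second and third. Direct them away from the ball first visited by the strand descending from the top left of the first band, and put the base point in that ball. Then $\pi_1(W)$ is free on $x=\rho_1\rho_0^{-1}$ and $y=\rho_2\rho_1^{-1}$. Put $z=\rho_0\rho_2^{-1}=(yx)^{-1}$.

Starting with that strand, $K$ runs through the bands in the order $1,2,3,2,1,3$, alternately down and up. It reads
\[
x^i\,\rho_1\,(\rho_2^{-1}\rho_1)^j\,\rho_2^{-1}\,z^k\,y^{-j}\,\rho_1\,(\rho_0^{-1}\rho_1)^i\,\rho_0^{-1}\,z^{-k}
=x^iy^{-j-1}z^ky^{-j}x^{i+1}z^{-k}.
\]
For $i=1$ and $k=-1$ this word is $xy^{-j}xy^{-j}xy^{-1}=(xy^{-j})^3y^{j-1}$. Set $w=xy^{-j}$, and note that $j=n-2$.
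\end{proof}

\subsection{Proof of the gluing theorem}

\begin{proof}[Proof of Theorem \ref{thm:gluing}]
Suppose that $X=S^3_r(K)\cong E_J\cup_hN$. If $K$ is a torus knot $T(2,m)$, then Lemma \ref{lem:cable} gives the knot and slope of case (1). Here $X$ is spherical and has no incompressible torus, so $J$ is trivial.

Otherwise, Theorem \ref{thm:main} gives $K=K_R(a,b)$ and $r=4n$, with $n=(a+b)/2\geq g\geq2$. After relabeling $\partial R$ we have $a\leq b$. If $J$ is non-trivial, then $n=5$, $J$ is a trefoil, and $X$ is an L-space, by Corollary \ref{cor:trefoil}. Lemma \ref{lem:pretzel} gives $K=P(3,7,-2)=P(-2,3,7)$, which is case (3).

If $J$ is trivial, then $X$ is a filling of $N$ with finite cyclic homology. So $X$ is spherical, and in particular an L-space. Lemma \ref{lem:pretzel} gives $K=P(3,2n-3,-2)$ with $n\geq3$, and shows that $\pi_1(M_B)$ maps onto $\Z/3\Z*\Z/(n-3)\Z$. By Lemma \ref{lem:N}, $M_B$ is a solid torus, so $n=4$. Then $K=T(3,5)$ and $r=16$, which is case (2).

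It remains to see that all three cases occur. In cases (1) and (2), $X$ is spherical by \cite{Mos71} and contains a Klein bottle by Theorem \ref{thm:main}. The exterior of that Klein bottle is a solid torus by Lemma \ref{lem:N}. In case (3), $\pi_1(M_B)\cong\langle w,y\mid w^3y^2\rangle$ is the trefoil group. It is freely indecomposable and not cyclic, so $M_B$ is irreducible by the Poincar\'e conjecture. It has non-trivial center, so $M_B$ is Seifert fibered \cite{Wal67}. The quotient by the center is $\Z/2\Z*\Z/3\Z$, so the base is $D^2(2,3)$. Up to orientation, the trefoil exterior is the only Seifert fibered space with this base.
\end{proof}

\section{The situation for $r=4g-4$ and for $g=1$}\label{sec:sharp}

Neither theorem extends to the slope $4g-4$, for any $g\geq2$. Let $J$ be any knot of genus one, and let $K$ be its $(2g-3,2)$-cable, of winding number two. Then $g(K)=g$, and the slope $4g-4$ is at distance two from the cabling slope $4g-6$. By \cite[Section 7]{Gor83}, $S^3_{4g-4}(K)$ is the union of $E_J$ and a Seifert fibered space over $D^2(2,2)$, which is $N$. So at this slope every genus one knot $J$ occurs in a gluing.

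Theorem \ref{thm:gluing} also needs $g\geq2$. For $n=1$, Lemma \ref{lem:lens} gives $M_B(\phi_0)=S^3$. Hence $4$-surgery on every knot $K_R(1,1)$ is a gluing of $N$ to an $S^3$ knot complement, with $\phi_0$ sent to the meridian. These are the twisted Whitehead doubles that appear in Teragaito's genus one classification \cite{Ter01}.

\end{document}
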